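\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The exact price of adversarial labels in sparse linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sparse linear regression with Gaussian design and noise level
$\sigma$, when an adversary who sees the sample replaces a fraction $\eps$ of
the labels. We determine the smallest error that a convex penalized
$M$-estimator can guarantee. It is $\sigma b_*(\eps)$, where $b_*$ is finite
exactly for $\eps<0.239\ldots$ and
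$b_*(\eps)\sim2\sqrt\pi\,\eps\sqrt{\log(1/\eps)}$ as $\eps\to0$. A Huber-type
loss attains this value with leading constant one and a remainder of the order
of the outlier-free rate. In particular, no convex loss and convex penalty attain
the minimax rate $\sigma\eps$. Statistical query algorithms cannot beat $b_*$
with a sample size well below the squared sparsity and the dimension. When the
sample size is a power $O(m)$ of the sparsity, we give a nonconvex estimator
whose error is smaller by a factor of order $m$, down to the minimax rate. A
statistical query lower bound matches this trade-off.
\end{abstract}

\section{Introduction}

How much accuracy is lost when outlier-robust sparse regression is solved by
convex optimization? Dalalyan and Thompson \cite{DT} showed that, for corrupted
labels, penalized empirical risk minimization (PERM) with Huber's loss loses at
most logarithmic factors. They suggested that these factors can be avoided, and
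asked for which proportions of outliers the risk is linear in that proportion.
Later work reduced the factors without removing them. We compute the loss
exactly, for every proportion of outliers, and describe the resources needed to
avoid it.

The model is that of \cite{DT}. The clean labels are
\[
y_i^\circ=X_i^\top\beta^*+\sigma\xi_i,\qquad i=1,\dots,n,
\]
where $X_i\sim\mathcal N_p(0,\Sigma)$ and $\xi_i\sim\mathcal N(0,1)$ are all
independent, $\Sigma_{jj}\le1$, and $\beta^*$ has at most $s$ nonzero entries.
An adversary who knows $\beta^*$ and the whole sample replaces at most $o\ge1$
labels. We observe the design $\mathbf X$ and the resulting labels
$Y=(y_1,\dots,y_n)$. We put $\eps=o/n$ and $\|v\|_\Sigma=\|\Sigma^{1/2}v\|_2$.

For well-conditioned $\Sigma$, the benchmark is the minimax rate
$\sigma\{\sqrt{s\log(ep/s)/n}+\eps\}$ \cite{CGR,Gao,DGKPX}. The main theorem of
\cite{DT} has $\eps\log(n/\delta)$ in place of $\eps$, where $\delta$ is the
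tolerance level, and requires $\eps\lesssim1/\log n$. The best bound we know for
a tractable estimator, due to Sasai and Fujisawa \cite{SF25}, is an unspecified
multiple of
\begin{equation}\label{eq:known}
\sigma\Big\{\sqrt{\frac{s\log(ep/s)}n}+\sqrt{\frac{\log(1/\delta)}n}
+\eps\sqrt{\log(1/\eps)}\Big\}.
\end{equation}

We call \emph{score} an odd nondecreasing function $\psi:\R\to[-1,1]$ with limit
$1$ at $+\infty$, and associate with it the loss $\ell(z)=\int_0^z\psi$. Huber's
loss corresponds to $\psi(z)=(-1)\vee(z/k)\wedge1$ and the absolute loss to
$\psi=\sign$. We study
\begin{equation}\label{eq:est}
\hat\beta\in\arg\min_{\beta\in\R^p}\Big\{\frac\sigma n\sum_{i=1}^n
\ell\Big(\frac{y_i-X_i^\top\beta}\sigma\Big)+\lambda\|\beta\|_w\Big\},
\qquad \|\beta\|_w=\sum_{j=1}^pw_j\beta_j^\sharp .
\end{equation}
Here $\beta^\sharp_1\ge\dots\ge\beta^\sharp_p$ are the sorted absolute entries of
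$\beta$, and the weights are nonincreasing with $w_j^2\ge\log(2p/j)$. Set
$W^2=\sum_{j\le s}w_j^2$. Constant weights $w_j^2=\log(2p)$ give the $\ell_1$
penalty, with $W^2=s\log(2p)$. The weights $w_j^2=\log(2p/j)$ give the Slope
penalty, with $W^2\le s\log(2ep/s)$.

Our results are as follows. Let
$\eps_0=\PP(|\mathcal N(0,1)|>\sqrt{2\log2})=0.239\ldots$
\begin{itemize}\itemsep=0pt
\item For every $\eps<\eps_0$ and every Huber-type loss, the last term of
\eqref{eq:known} can be replaced by an explicit function $b_\psi(\eps)$, with
constant one. We find a score that minimizes it, and call the minimum
$b_*(\eps)$ (Theorems~\ref{th:3} and~\ref{th:4}).
\item No convex loss and convex penalty guarantee an error below
$\sigma b_*(\eps)$, and all of them break down at $\eps_0$
(Theorem~\ref{th:5}). Thus the last logarithm in \eqref{eq:known} cannot be
removed by convex PERM. The same barrier holds for statistical query algorithms
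when $n$ is well below $s^2\wedge p$ (Theorem~\ref{th:6}).
\item For $\Sigma=I_p$ and $n\ge(s\log (2p)/\eps)^{Cm}$, a nonconvex estimator has
error $O(\sigma\eps\sqrt{\log(1/\eps)}/m)$. It reaches the minimax rate for
$m\asymp\sqrt{\log(1/\eps)}$ (Theorem~\ref{th:7}). Theorem~\ref{th:6} shows that
the factor $1/m$ cannot be improved by statistical queries.
\end{itemize}

Section~\ref{sec:gen} gives a risk bound for a general design, and
Section~\ref{sec:gauss} applies it to the Gaussian one. Section~\ref{sec:low}
contains the lower bounds and Section~\ref{sec:beyond} the nonconvex estimator.
Prior work and extensions are discussed in Sections~\ref{sec:prior}
and~\ref{sec:ext}. All proofs but the first are in the supplementary material.

\section{Risk bound for penalized $M$-estimators}\label{sec:gen}

The analysis of \cite{DT} bounds the curvature of the loss and the effect of the
outliers separately. To keep the exact constant, we use a single condition: on
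one sphere around $\beta^*$, the clean points pull inwards more strongly than
any $o$ points can pull outwards. Set
\[
D_\eta(z,a)=\frac{\ell(z+(1+\eta)a)-\ell(z+a)}\eta\quad(\eta>0),\qquad
D_0(z,a)=a\psi(z+a).
\]
By convexity $D_\eta$ is nondecreasing in $\eta\ge0$, and $|D_\eta(z,a)|\le|a|$.

\begin{definition}
The pair $(\mathbf X,\xi)$ has the majority property
$\mathrm{MP}_\eta(t;\mathsf a;\lambda)$ if, for every $v$ with $\|v\|_\Sigma=t$
and every set $O$ of at most $o$ indices,
\[
\frac1n\sum_{i\notin O}D_\eta(\xi_i,X_i^\top v)-\frac1n\sum_{i\in O}|X_i^\top v|
\ge\mathsf at-\frac\lambda2\|v\|_w .
\]
\end{definition}

We say that $\Sigma$ satisfies $\mathrm{RE}_w(s)$ with constant $\varkappa>0$ if
$\|v\|_\Sigma^2\ge\varkappa^2\sum_{j\le s}(v_j^\sharp)^2$ whenever
$\sum_{j>s}w_jv_j^\sharp\le3\sum_{j\le s}w_jv_j^\sharp$. For the $\ell_1$ penalty
this is the restricted eigenvalue condition $\mathrm{RE}(s,3)$, which is implied
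by the condition $\mathrm{RE}(s,5)$ of \cite{DT}. The identity satisfies it with
$\varkappa=1$.

\begin{theorem}\label{th:1}
Let $\Sigma$ satisfy $\mathrm{RE}_w(s)$ with constant $\varkappa$. If
$\mathrm{MP}_\eta(t;\mathsf a;\lambda)$ holds for some $t>0$, $\eta\ge0$ and
$\mathsf a>3\lambda W/(2\varkappa)$, then every minimizer in \eqref{eq:est}
satisfies $\|\hat\beta-\beta^*\|_\Sigma\le(1+\eta)\sigma t$.
\end{theorem}

\begin{proof}
By scaling, take $\sigma=1$. Let $F(v)$ be the objective at $\beta^*-v$. If the
claim fails, then $\beta^*-\hat\beta=(1+\eta')v$ with $\|v\|_\Sigma=t$ and
$\eta'>\eta$. Put $A=\sum_{j\le s}w_jv_j^\sharp$ and $B=\sum_{j>s}w_jv_j^\sharp$.

Order the coordinates so that $|\beta^*_j|$ is nonincreasing, and so is $|v_j|$
for $j>s$. Then $|v_j|\ge v_j^\sharp$ for $j>s$, and as in \cite{BLT},
\[
\|\beta^*-v\|_w\ge\sum_jw_j|\beta^*_j-v_j|\ge\|\beta^*\|_w-A+B .
\]
By convexity, $\|\beta^*-(1+\eta')v\|_w-\|\beta^*-v\|_w\ge\eta'(B-A)$. When we
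pass from $v$ to $(1+\eta')v$, the loss of a clean point grows by at least
$\eta'D_\eta(\xi_i,X_i^\top v)$, and that of an outlier by at least
$-\eta'|X_i^\top v|$. Hence
\[
\frac{F((1+\eta')v)-F(v)}{\eta'}\ge\mathsf at-\frac\lambda2(A+B)+\lambda(B-A)
=\mathsf at-\frac\lambda2(3A-B).
\]
If $B\le3A$, then $A\le Wt/\varkappa$. The right side is therefore positive in
all cases, which contradicts the minimality of $\hat\beta$.
\end{proof}

\section{The case of Gaussian design}\label{sec:gauss}

Let $g$ and $\zeta$ be independent standard Gaussian variables, with density
$\phi$ and tail function $\bar\Phi$, and let $Y_t=tg+\zeta$. The population
version of the majority property involves
\begin{equation}\label{eq:G}
G_\psi(t,\eps)=\sup_{u\ge0}\big\{\E\min\big(g\psi(Y_t),\,u-|g|\big)-\eps u\big\}.
\end{equation}
For $\eps\in(0,\eps_0)$, the function $G_\psi(\cdot,\eps)$ is increasing and has
a unique zero, which we denote by $b_\psi(\eps)$ (Lemma~\ref{lem:G}). With
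$\mu=\E[\zeta\psi(\zeta)]$ and $2\bar\Phi(z_\eps)=\eps$, it satisfies
\begin{equation}\label{eq:explicit}
\frac{b_\psi(\eps)}{\sqrt{1+b_\psi(\eps)^2}}\le\frac{4\phi(z_\eps)}\mu
\le\frac2\mu\,\eps\sqrt{2\log(2/\eps)} .
\end{equation}
For $\psi=\sign$, the middle term is $2e^{-z_\eps^2/2}$, which is less than one
exactly when $\eps<\eps_0$.

We take $\lambda=10\Lambda/\sqrt n$, with one of two choices of $(\eta,\Lambda)$.
\begin{itemize}\itemsep=0pt
\item[(H)] The score is $\mathsf c$-Lipschitz and constant on $[k,\infty)$. Then
$\eta=0$ and $\Lambda=1+\mathsf c(k+3)$. For Huber's loss, $\Lambda=2+3/k$.
\item[(G)] The score is arbitrary. Then $\eta$ is any number in $(0,1]$ and
$\Lambda=3/\eta$.
\end{itemize}
In both cases, $\lambda$ is determined by $n$, the score and $\eta$. For
$\psi=\sign$ the estimator uses none of $s$, $o$, $\delta$, $\sigma$.

\begin{theorem}\label{th:2}
For every $t>0$ and $\delta\in[e^{-2n},1)$, with probability at least
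$1-2\delta$, the property $\mathrm{MP}_\eta(t;\mathsf a;\lambda)$ holds with
$\mathsf a=G_\psi(t,\eps)-6\Lambda\sqrt{\log(2/\delta)/n}$.
\end{theorem}

\begin{theorem}\label{th:3}
There is a universal constant $\mathsf d$ with the following property. Let
$\Sigma$ satisfy $\mathrm{RE}_w(s)$ with constant $\varkappa$, let $\eps<\eps_0$
and $\delta\in(0,1)$, and put
\[
b=b_\psi(\eps),\qquad
r_n=\frac\Lambda\mu\Big\{\frac W{\varkappa\sqrt n}+\sqrt{\frac{\log(2/\delta)}n}\Big\}.
\]
If $\mathsf d(1+b)^2r_n\le1$, then with probability at least $1-2\delta$,
whatever the adversary does,
\[
\|\hat\beta-\beta^*\|_\Sigma\le(1+\eta)\,\sigma\big\{b+\mathsf d(1+b)^3r_n\big\}.
\]
\end{theorem}

For Huber's loss $\eta=0$, so the contamination term is $\sigma b_\psi(\eps)$
itself. With the Slope penalty, the remainder has the order of the outlier-free
minimax rate. It remains to choose the loss. The following notion describes what
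the adversary can do against all losses at once.

\begin{definition}
A mask of order $m$ for $t$ is a random variable $\tilde Y$, defined jointly with
$(g,Y_t)$, such that $\E[P(g)\mid\tilde Y]=\E P(g)$ for all polynomials $P$ of
degree at most $m$. Its cost is $\PP(\tilde Y\ne Y_t)$. We write $\eps_*(t)$ for
the infimum of the costs of masks of order one.
\end{definition}

\begin{theorem}\label{th:4}
The function $\eps_*$ is an increasing bijection from $(0,\infty)$ onto
$(0,\eps_0)$. Its inverse $b_*$ satisfies $b_*(\eps)=\min_\psi b_\psi(\eps)$, and
the minimum is attained by a score of type {\rm(H)}. As $\eps\to0$,
\[
b_*(\eps)\sim b_{\sign}(\eps)\sim2\sqrt\pi\,\eps\sqrt{\log(1/\eps)} .
\]
\end{theorem}

The optimal score equals $\pm1$ outside an interval $[-y_0,y_0]$. Inside, its
value at $y$ is the root $c$ of
\[
\int_{-u/(1-c)}^{u/(1+c)}x\,\phi(x)\,\phi(y-tx)\,dx=0,
\]
where $t=b_*(\eps)$ and $u$ is specified in the proof of
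Proposition~\ref{pr:opt}. It depends on $\eps$. The absolute loss does not, and
is asymptotically as good for small $\eps$.

\section{Lower bounds}\label{sec:low}

In this section $\Sigma=I_p$. Let $\mathcal L:\R^n\to\R_+$ and
$\mathcal P:\R^p\to\R_+$ be arbitrary convex functions, which may depend on
$n,p,s,o,\sigma$. We only assume that
\begin{equation}\label{eq:perm}
F(\beta)=\mathcal L(Y-\mathbf X\beta)+\mathcal P(\beta)
\end{equation}
tends to infinity with $\|\beta\|_2$, for almost every design. This covers
\eqref{eq:est} and the nonseparable losses of \cite{Th,MNW}.

\begin{theorem}\label{th:5}
For any $\mathcal L$ and $\mathcal P$, and in each of the two cases below, there
are a $1$-sparse $\beta^*$ and an adversary such that, with probability at least
$\pi_0$, the function \eqref{eq:perm} has a minimizer at distance at least
$\sigma t$ from $\beta^*$.
\begin{itemize}\itemsep=0pt
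\item[\rm(i)] $t$ is any number with $\eps_*(t)<\eps$, and
$\pi_0=c(t)-e^{-2n(\eps-\eps_*(t))^2}$, where $c(t)>0$ depends only on $t$.
\item[\rm(ii)] $t=\eps\sqrt{\log(300/\eps)}/2400$ and $\pi_0=1/300$.
\end{itemize}
\end{theorem}

Case (i) allows every $t<b_*(\eps)$ if $\eps<\eps_0$, and every $t$ if
$\eps\ge\eps_0$. So fix $\eps$ and let $s\log(ep/s)/n\to0$. By
Theorems~\ref{th:3}--\ref{th:5}, \emph{the infimum of the errors that convex PERM
can guarantee with probability tending to one is $\sigma b_*(\eps)$ for
$\eps<\eps_0$, and is infinite otherwise}. Case (ii) holds for all $n$, $p$ and
$o$, and rules out a bound $C\sigma\eps$ with a universal constant.

A statistical query algorithm with tolerance $\tau$ chooses functions
$f:\R^{p+1}\to[-1,1]$ adaptively, and receives $\E f(X,y)$ up to an error $\tau$.
The number $\tau^{-2}$ plays the role of the sample size. In this model, the law
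of $(X,y)$ is $\eps$-contaminated if $y$ can be coupled with the clean label so
that $\PP(y\ne y^\circ)\le\eps$.

\begin{theorem}\label{th:6}
Let $\eps\in(0,1)$, $r\ge1$ and $\varrho=2\sqrt{r/p}+r/s$. Consider either of the
following cases.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $m=1$, $\eps_*(t)\le\eps$, and $K$ is a finite constant that
depends only on $t$.
\item[\rm(ii)] $m\ge1$ is an integer, $t=\eps\sqrt{\log(1/\eps)}/(8m)$ and $K=1$.
\end{itemize}
Suppose that an algorithm makes at most $\tau^2e^r/(32K)$ queries, with
$\tau^2\ge2K\varrho^{m+1}$. Then there are an $s$-sparse $\beta^*$, an
$\eps$-contaminated law and valid answers for which its error is at least
$\sigma t$ with probability at least $1/4$.
\end{theorem}

For polynomially many queries, take $r=C\log p$. By (i), neither $b_*$ nor the
breakdown point $\eps_0$ can be improved when
$\tau^{-2}\ll(s/\log p)^2\wedge(p/\log p)$. By (ii), gaining a factor of order
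$m$ requires $\tau^{-2}$ to be at least of order $(s\wedge\sqrt p)^{m+1}$, up to
logarithms.

\section{Beyond convex estimators}\label{sec:beyond}

The gain allowed by Theorem~\ref{th:6}(ii) can be achieved.

\begin{theorem}\label{th:7}
There is a universal constant $C$ with the following property. Let
$\Sigma=I_p$, $\eps\le1/5$ and $\delta\in(0,1)$, and let
$m\le\sqrt{\log(1/\eps)}$ be an odd positive integer. Assume that
$n\ge\{s\log(2p/\delta)/\eps\}^{Cm}$. There is an estimator $\tilde\beta$, using
$s$, $\eps$ and $\sigma$, such that with probability at least $1-\delta$,
whatever the adversary does,
\[
\|\tilde\beta-\beta^*\|_2\le C\sigma\,\frac{\eps\sqrt{\log(1/\eps)}}m ,
\]
and the computation takes time
$\mathrm{poly}(n,p^m)\exp\{(C\log(1/\eps))^{m+1}\}$.
\end{theorem}

For the largest admissible $m$ the error is $O(\sigma\eps)$, with no logarithm.
For every fixed $\eps$ the running time is polynomial in $n$ and $p$. The
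estimator refines \eqref{eq:est} by correlating the residuals with a Chebyshev
polynomial of $X_i^\top v$. This polynomial is bounded on the bulk of the
Gaussian law, so the adversary gains nothing from choosing points with large
$|X_i^\top v|$. It is described in Section~\ref{sec:alg}.

\section{Prior work}\label{sec:prior}

Optimizing a score against a least favourable contamination goes back to Huber
\cite{Huber}. Martin, Yohai and Zamar \cite{MYZ} minimized the asymptotic bias of
regression estimators when both features and labels are contaminated.
Theorem~\ref{th:4} solves a problem of this kind for clean features and an
adversary who selects the points to modify.

After \cite{DT}, the contamination term was reduced to
$\eps\sqrt{\log n\log(1/\eps)}$ in \cite{SF20} and to $\eps\log(1/\eps)$ in
\cite{Th,MNW}. The order $\eps\sqrt{\log(1/\eps)}$ appears in \cite{PJL} for
dense vectors and in \cite{SF25} for sparse ones. Several of these papers allow
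non-Gaussian data. Thus the order of the bound in Theorem~\ref{th:3} is known;
its leading constant and its range of $\eps$ are the new features. Chinot
\cite{Chinot} obtains a term linear in $\eps$ when the untouched observations
remain i.i.d., which excludes our adversary.

The number $\eps_0$ was found by Dwork, McSherry and Talwar \cite{DMT} as the
threshold of $\ell_1$ decoding. Karmalkar and Price \cite{KP} extended it to
sparse vectors, using an $\ell_1$ constraint matched to $\|\beta^*\|_1$. With
Gaussian noise their error is of order $\sigma/(\eps_0-\eps)$. They asked whether
a polynomial-time algorithm can tolerate every $\eps<1/2$.
Theorem~\ref{th:6}(i) gives a negative answer for statistical queries at sample
sizes well below $s^2\wedge p$. Lower bounds for convex losses are known for
worst-case bounded designs \cite{CKMY} and for classification \cite{DKTZ}.

Diakonikolas, Gao, Kane, Pensia and Xie \cite{DGKPX} proved a statistical query
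barrier of order $\sigma\eps$ when the corrupted labels are selected at random.
For mean estimation, Diakonikolas, Kane and Stewart \cite{DKS} proved a barrier of
order $\eps\sqrt{\log(1/\eps)}$ by matching moments along a hidden direction.
They also reached error $O(\eps)$ by using moment tensors to find a subspace of
small dimension. Theorems~\ref{th:6}(ii) and~\ref{th:7} adapt these two ideas to
corrupted labels. The step from matched moments to a query bound follows
\cite{FGRVX,DKS}. For single-index models it was carried out in \cite{DPLB}, and
in \cite{CWLYW} under sparsity. Our contribution to these lower bounds is the
construction of the masks.

\section{Extensions}\label{sec:ext}

\paragraph{Other noise distributions}
The proofs of Theorem~\ref{th:1} and of case (G) of Theorem~\ref{th:2} do not use
the law of the noise. They hold for any i.i.d.\ noise independent of the design,
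with no moment assumption, provided $\zeta$ in \eqref{eq:G} is given that law.

\paragraph{Other designs}
The function $b_*$ and the threshold $\eps_0$ are specific to Gaussian features.
We do not treat other designs, nor Theorem~\ref{th:7} with unknown $\Sigma$.

\section{Conclusion}

Under adversarial labels, the best error of convex PERM is $\sigma b_*(\eps)$. It
exceeds the minimax rate by a factor of order $\sqrt{\log(1/\eps)}$ for small
$\eps$, and becomes infinite at $\eps_0$. The extra factor can be removed with a
sample size that is a power of $s$ of order $\sqrt{\log(1/\eps)}$.

Some questions remain open. Theorem~\ref{th:6} concerns statistical queries, not
all polynomial-time algorithms. The exponents of $s$ in Theorems~\ref{th:6}(ii)
and~\ref{th:7} agree only up to a constant factor, and the running time in
Theorem~\ref{th:7} is not polynomial in $1/\eps$.

\newpage
\part*{Supplementary material}

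Section~\ref{sec:G} studies $G_\psi$ and Section~\ref{sec:mat} proves
Theorem~\ref{th:2}. Section~\ref{sec:masks} constructs the masks, and
Section~\ref{sec:hard} turns a mask into lower bounds. Section~\ref{sec:final}
deduces Theorems~\ref{th:3}--\ref{th:6}, and Section~\ref{sec:alg} proves
Theorem~\ref{th:7}.

By scaling, $\sigma=1$ throughout. We use the Gaussian concentration and
Poincar\'e inequalities and the inequalities of Hoeffding and Bernstein in their
usual forms \cite{BLM}. The orthonormal Hermite polynomials are denoted by $h_k$,
and their multivariate products by $h_\alpha$.

\section{Properties of the bias function}\label{sec:G}

\begin{lemma}\label{lem:G}
Let $\psi$ be a score. For $0<\eps\le1/4$, the function $G_\psi(\cdot,\eps)$ is
continuous, $G_\psi(0,\eps)<0$, and
\begin{equation}\label{eq:slope}
G_\psi(t',\eps)-G_\psi(t,\eps)\ge\frac{\mu\,(t'-t)}{110(1+t')^3},\qquad 0\le t\le t'.
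\end{equation}
For $\eps<\eps_0$ it has a unique zero, which satisfies \eqref{eq:explicit}. For
$\eps\ge\eps_0$, we have $G_\psi(t,\eps)<0$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The right derivative in $u$ of the expression in \eqref{eq:G} is
$\PP(g\psi(Y_t)+|g|>u)-\eps$. For $u<2/3$ this probability is at least
$\PP(g\zeta>0,\,|g|>2/3)=\bar\Phi(2/3)>1/4$. So the supremum can be restricted to
$u\ge2/3$. As $\E[g\psi(\zeta)]=0$, this gives $G_\psi(0,\eps)\le-2\eps/3$.

The minimum in \eqref{eq:G} is bounded by $|g|$ in absolute value. Given $g$, the
laws of $Y_t$ and $Y_{t'}$ are within $|t-t'||g|/\sqrt{2\pi}$ in total variation.
Hence $G_\psi(\cdot,\eps)$ is Lipschitz.

Let $\bar\psi(a)=\E\psi(\zeta+a)$. The measure $d\psi$ is symmetric and
$\mu=\int\phi\,d\psi$, so
\[
\bar\psi'(a)=\int\phi(z-a)\,d\psi(z)=e^{-a^2/2}\int\cosh(az)\phi(z)\,d\psi(z)
\ge\mu e^{-a^2/2}.
\]
The minimum in \eqref{eq:G} is nondecreasing in $t$. It equals $g\psi(Y_t)$ when
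$|g|\le1/3$ and $u\ge2/3$. For such $u$, its expectation therefore increases
between $t$ and $t'$ by at least
\[
\mu\int_t^{t'}\E\Big[g^2e^{-x^2g^2/2}\,\1\Big\{|g|\le\frac1{3(1+x)}\Big\}\Big]dx
\ge\mu\,\frac{2e^{-1/18}}{81\sqrt{2\pi}}\,\frac{t'-t}{(1+t')^3}.
\]
This proves \eqref{eq:slope}.

As $t\to\infty$, $g\psi(Y_t)$ increases to $|g|$. So $G_\psi(t,\eps)$ increases to
\[
\E|g|-\inf_{u\ge0}\{\E(2|g|-u)_++\eps u\}=\sqrt{2/\pi}-4\phi(z_\eps),
\]
the infimum being attained at $u=2z_\eps$. This limit is positive for
$\eps<\eps_0$ and zero for $\eps=\eps_0$. Since $G_\psi$ is nonincreasing in
$\eps$, the claims on its sign follow.

Finally, the choice $u=2z_\eps$ and Gaussian integration by parts give
\[
G_\psi(t,\eps)\ge\E[g\psi(Y_t)]-4\phi(z_\eps)
=t\,\E\bar\psi'(tg)-4\phi(z_\eps)\ge\frac{\mu t}{\sqrt{1+t^2}}-4\phi(z_\eps).
\]
This is the first part of \eqref{eq:explicit}. For the second, Jensen's
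inequality gives $2\phi(z_\eps)/\eps=\E[\,|g|\mid|g|>z_\eps]\le
x^{-1}\log(2e^{x^2/2}/\eps)$ for all $x>0$. Take $x=\sqrt{2\log(2/\eps)}$.
\end{proof}

\section{Properties of Gaussian matrices}\label{sec:mat}

\begin{lemma}\label{lem:width}
If $Z\sim\mathcal N_p(0,\Sigma)$, then
$\E\sup_{\|v\|_\Sigma\le1}\{Z^\top v-\frac52\|v\|_w\}\le1$.
\end{lemma}

\begin{proof}
The first step is from \cite{BLT}. Since $\E e^{3Z_j^2/8}\le2$, we have
$\sum_je^{3Z_j^2/8}\le4p$ with probability at least $1/2$. On this event
$(Z_j^\sharp)^2\le\frac83\log(4p/j)\le\frac{25}4w_j^2$ for all $j$, and the
supremum is zero. So the supremum has median zero. It is a $1$-Lipschitz function
of a standard Gaussian vector, hence has variance at most one. The mean and a
median differ by at most the standard deviation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $u$ attain the supremum in \eqref{eq:G}, and define
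\[
f_i(a)=\min\{D_\eta(\xi_i,a),\,ut-|a|\}.
\]
Then $|f_i(a)|\le|a|$, $D_\eta(\xi_i,a)\ge f_i(a)$ and $-|a|\ge f_i(a)-ut$. The
left side of the majority property is thus at least
$\frac1n\sum_if_i(X_i^\top v)-\eps ut$, for every $O$.

On the sphere $\|v\|_\Sigma=t$, the conditional mean
$\bar f_i=\E[f_i(X_i^\top v)\mid\xi_i]$ does not depend on $v$. The $\bar f_i$ are
i.i.d.\ with values in $[-t,t]$. As $D_\eta\ge D_0$, they satisfy
$\E\bar f_i-\eps ut\ge tG_\psi(t,\eps)$. By Hoeffding's inequality, with
probability at least $1-\delta/2$,
\begin{equation}\label{eq:hoeff}
\frac1n\sum_i\bar f_i-\eps ut\ge tG_\psi(t,\eps)-t\sqrt{2\log(2/\delta)/n}.
\end{equation}

The function $f_i$ is $L_i$-Lipschitz, with $L_i=3/\eta$ in case (G). In case (H)
we can take $L_i=1+\mathsf c(k+|\xi_i|)$, because $\psi'(\xi_i+a)=0$ for
$|a|>k+|\xi_i|$. So $\Lambda'=(\frac1n\sum_iL_i^2)^{1/2}$ is at most $\Lambda$ in
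case (G), and also in case (H) if $\|\xi\|_2\le3\sqrt n$. The latter event has
probability at least $1-e^{-2n}\ge1-\delta$. Condition on a vector $\xi$ with
$\Lambda'\le\Lambda$, and let
\[
S=\sup_{\|v\|_\Sigma=t}\Big\{\frac1n\sum_i\big(\bar f_i-f_i(X_i^\top v)\big)
-\frac\lambda2\|v\|_w\Big\}.
\]
With independent random signs $\varsigma_i$, symmetrization and contraction give
\[
\E S\le\E\sup_v\Big\{\frac2n\sum_i\varsigma_if_i(X_i^\top v)-\frac\lambda2\|v\|_w\Big\}
\le\E\sup_v\Big\{\frac2n\sum_i\varsigma_iL_iX_i^\top v-\frac\lambda2\|v\|_w\Big\}.
\]
Contraction is valid in the presence of the penalty \cite{MZ}. Indeed, for any
functions $A$ and $a$ and any $L$-Lipschitz $f$,
\[
\sup_{v,v'}\{A(v)+A(v')+f(a(v))-f(a(v'))\}\le
\sup_{v,v'}\{A(v)+A(v')+La(v)-La(v')\},
\]
and we apply this to one sign at a time.

The vector $\frac2n\sum_i\varsigma_iL_iX_i$ has the law of $2\Lambda'Z/\sqrt n$,
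and $\lambda/2=5\Lambda/\sqrt n$. By Lemma~\ref{lem:width},
$\E S\le2\Lambda t/\sqrt n$. Write $\mathbf X=\tilde{\mathbf X}\Sigma^{1/2}$ with
$\tilde{\mathbf X}$ standard Gaussian. Then $S$ is $\Lambda t/\sqrt n$-Lipschitz
in $\tilde{\mathbf X}$, so that
$S\le\Lambda t(2+\sqrt{2\log(2/\delta)})/\sqrt n$ with probability at least
$1-\delta/2$. We combine this with \eqref{eq:hoeff}, using $\Lambda\ge1$ and
$2+2\sqrt{2\log(2/\delta)}\le6\sqrt{\log(2/\delta)}$.
\end{proof}

\section{Least favourable contaminations}\label{sec:masks}

Let $K<\infty$ and $3\le\mathsf k<\infty$. We call a mask
\emph{$(K,\mathsf k)$-regular} if the $\chi^2$ divergence of the law of
$(g,\tilde Y)$ from the product of its marginals is at most $K$, and
$\E[g^4\mid\tilde Y]\le\mathsf k\,\E[g^2\mid\tilde Y]^2$ almost surely.

\begin{proposition}\label{pr:opt}
For every $t>0$, we have $\eps_*(t)\in(0,\eps_0)$, and this infimum is attained by
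a regular mask. Every score satisfies $b_\psi(\eps_*(t))\ge t$, with equality for
a score of type {\rm(H)}.
\end{proposition}

\begin{proof}
\emph{Weak duality.} For any $\tilde Y$, any score $\psi$ and any $u\ge0$,
\[
g\psi(\tilde Y)\ge\min\big(g\psi(Y_t),u-|g|\big)-u\1\{\tilde Y\ne Y_t\}.
\]
If $\tilde Y$ is a mask of order one, the left side has mean zero. Therefore
\begin{equation}\label{eq:weak}
G_\psi(t,\epsilon)\le0\quad\text{whenever a mask of order one has cost at most }\epsilon.
\end{equation}

\emph{The score.} For $u>0$ and $c\in[-1,1]$, let
\[
I(c)=\{x:cx+|x|<u\}=\Big(-\frac u{1-c},\frac u{1+c}\Big),\qquad
M(y,c)=\int_{I(c)}x\,\phi(x)\phi(y-tx)\,dx .
\]
The ratio $M(y,c)/\phi(y)=(2\pi)^{-1/2}\int_{I(c)}xe^{-(1+t^2)x^2/2+txy}dx$ is
continuously differentiable on $\R\times[-1,1]$. Its derivative in $y$ is
positive and its derivative in $c$ is negative. Moreover $M(-y,-c)=-M(y,c)$.

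For $c=1$, the ratio is negative at $y=0$ and tends to $+\infty$ as $y\to\infty$,
so it has a unique zero $y_0>0$. For $|y|\le y_0$ we have
$M(y,1)\le0\le M(y,-1)$, and we let $\psi_u(y)$ be the root of $M(y,\cdot)$. For
$|y|>y_0$ we put $\psi_u(y)=\sign(y)$. The function $\psi_u$ is odd and
nondecreasing, and $\psi_u(y)$ is continuous in $u$. It is Lipschitz in $y$,
because both derivatives of the ratio are bounded away from zero and infinity on
$[-y_0,y_0]\times[-1,1]$. So $\psi_u$ is a score of type (H). The function
$M_0(y)=M(y,\psi_u(y))$ is odd, vanishes on $[-y_0,y_0]$, and is positive for
$y>y_0$.

\emph{The choice of $u$.} Define the event $R=\{g\psi_u(Y_t)+|g|\ge u\}$, which is
contained in $\{|g|\ge u/2\}$. Let
\[
B(u)=\E[g\psi_u(Y_t)\1_{R^c}]-\E[|g|\1_R]=\int|M_0|-\E[|g|\1_R].
\]
By dominated convergence, $B$ is continuous. We have
$\int|M_0|\le2\E[g\1\{0<g<u/2\}]\le u$, and $R$ contains
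$\{gY_t>0,\,|g|\ge u\}$. So $B(u)<0$ for small $u$. As $u\to\infty$, we have
$\E[|g|\1_R]\to0$, while
\[
\int|M_0|\ge\E[g\sign(Y_t)\1_{R^c}]\longrightarrow\E[g\sign(Y_t)]>0 .
\]
Hence $B(u)=0$ for some $u>0$, which we now fix. Put $\epsilon=\PP(R)>0$.

\emph{The mask.} Let $V$ be independent of $(g,Y_t)$, with density
$M_0/\int_0^\infty M_0$ on $(y_0,\infty)$. Set $\tilde Y=Y_t$ on $R^c$ and
$\tilde Y=-\sign(g)V$ on $R$. The event $R$ is invariant under
$(g,Y_t)\mapsto(-g,-Y_t)$, so $B(u)=0$ gives
$\E[g\1_R\1\{g<0\}]=-\int_0^\infty M_0$. For $y>0$, the signed measure
$\E[g\1\{\tilde Y\in dy\}]$ thus has density $M_0(y)-M_0(y)=0$. The case $y<0$ is
symmetric. So $\tilde Y$ is a mask of order one, with cost $\epsilon$.

Using this $u$ in \eqref{eq:G} gives
$G_{\psi_u}(t,\epsilon')\ge B(u)+(\epsilon-\epsilon')u=(\epsilon-\epsilon')u$ for
all $\epsilon'$. By \eqref{eq:weak}, no mask is cheaper, so $\epsilon=\eps_*(t)$,
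and $G_{\psi_u}(t,\epsilon)=0$. Lemma~\ref{lem:G} then gives $\epsilon<\eps_0$ and
$b_{\psi_u}(\epsilon)=t$. For any other score, \eqref{eq:weak} gives
$b_\psi(\epsilon)\ge t$.

\emph{Regularity.} Let $q(y|x)$ be the density of $\tilde Y$ given $g=x$, and
$q(y)$ its marginal density. The $\chi^2$ divergence is at most
$\iint\phi(x)q(y|x)^2/q(y)\,dx\,dy\le\int\sup_xq(y|x)\,dy$. Now
\[
q(y|x)\le\phi(y-tx)\1\{x\in I(\psi_u(y))\}+|M_0(y)|\Big/\int_0^\infty M_0 .
\]
For $|y|>y_0$, the first term is at most $\phi((|y|-tu/2)_+)$. So the divergence
is finite.

Let $A_y$ be the law with density proportional to $e^{-(1+t^2)x^2/2+txy}$ on
$I(\psi_u(y))$, an interval containing $(-u/2,u/2)$. For $|y|\le y_0$, this is the
law of $g$ given $\tilde Y=y$. By compactness, its second and fourth moments are
bounded away from zero and infinity.

For $y>y_0$, the conditional law is a mixture of $A_y$ and of the fixed law of $g$
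given $R\cap\{g<0\}$. Here $A_y$ is supported on $(-\infty,u/2)$ and
stochastically dominates $A_{y_0}$. So its fourth moment is bounded, and its
second moment is at least $\int x_+^2\,dA_{y_0}>0$. The fixed law has a positive
second moment and a finite fourth one. The case $y<-y_0$ is symmetric.
\end{proof}

\begin{proposition}\label{pr:high}
For every $\eps\in(0,1)$ and $m\ge1$, there is a $(1,18)$-regular mask of order
$m$ for $t=\eps\sqrt{\log(1/\eps)}/(8m)$, with cost at most $\eps$.
\end{proposition}

\begin{proof}
Let $L=\frac12\sqrt{\log(1/\eps)}$. Bernstein's inequality for polynomials states
that $|P'(0)|\le(m/L)\sup_{[-L,L]}|P|$ if $\deg P\le m$. By the Hahn--Banach
theorem, there is a signed measure $\nu$ on $[-L,L]$, of total variation at most
$m/L$, such that $P'(a)=\int P(a+z)\,\nu(dz)$ for all such $P$ and all $a$. Put
$\omega=(\phi-\phi(L))_+$ and define $\chi$ by
\[
\chi\phi=-\omega'-\nu*\omega,\qquad\text{where }-\omega'(x)=x\phi(x)\1\{|x|<L\}.
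\]
Integration by parts gives $\int P\chi\phi=\int P'\omega-\int P'\omega=0$ whenever
$\deg P\le m$. Also
\[
\E|\chi(g)-g|\le2\phi(L)+\frac mL\le\frac{2m}L .
\]
The function $\chi$ vanishes outside $[-2L,2L]$. Hence
$|\chi|\le L+(m/L)e^{2L^2}\le H/2$, where $H=(4m/L)e^{2L^2}\ge1$. Note that
$t=\eps L/(4m)$ and $tH=\sqrt\eps$.

Given $g=x$, let $\tilde Y$ have the density
\[
q(y|x)=\frac{1+\chi(x)/H}2\,\phi(y-tH)+\frac{1-\chi(x)/H}2\,\phi(y+tH).
\]
Then $g$ has, given $\tilde Y=y$, the density
$\phi(x)\{1+\chi(x)\tanh(tHy)/H\}$. So $\tilde Y$ is a mask of order $m$. The
factor in braces lies in $[\frac12,\frac32]$, which gives the regularity.

It remains to bound the cost. We have $\|\phi'\|_{L^1}\le1$ and
$\|\phi''\|_{L^1}\le1$. By Taylor's formula, $q(\cdot|x)$ is within $t^2H^2/2$ of
$\phi-t\chi(x)\phi'$ in $L^1$, and $\phi(\cdot-tx)$ is within $t^2x^2/2$ of
$\phi-tx\phi'$. Couple $\tilde Y$ and $Y_t$ maximally given $g$. The cost is at
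most
\[
\frac t2\,\E|\chi(g)-g|+\frac{t^2(H^2+1)}4\le\frac\eps4+\frac\eps2 .\qedhere
\]
\end{proof}

\section{Masks imply lower bounds}\label{sec:hard}

Let $\beta^*=tv$ with $\|v\|_2=1$. The pairs $(X_i^\top v,y_i^\circ)$ are
distributed as $(g,Y_t)$. To \emph{apply a mask} is to draw, independently for
each $i$, a new label from the conditional law of $\tilde Y$ given this pair.

\begin{proposition}\label{pr:convex}
Suppose there is a $(K,\mathsf k)$-regular mask of order one for $t$, with cost at
most $\epsilon$. Then the conclusion of Theorem~\ref{th:5} holds with
$\pi_0=1/(8\mathsf k)-\PP(\mathrm{Bin}(n,\epsilon)>o)$.
\end{proposition}

\begin{proof}
Take $\beta^*=\pm te_1$ and apply the mask. Write the first column of $\mathbf X$
as $\pm\mathbf g$, with the same sign, and let $\mathbf X'$ collect the other
columns. The law of $(\mathbf g,Y,\mathbf X')$ is the same for both signs. Given
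$(Y,\mathbf X')$, the entries of $\mathbf g$ are independent and centred, with
kurtosis at most $\mathsf k$.

The function
$V(z,a)=\inf_{\beta'}\{\mathcal L(z-\mathbf X'\beta')+\mathcal P(a,\beta')\}$ is
finite and convex on $\R^{n+1}$. Let $(\mathbf u,\gamma)$ be its subgradient of
least norm at $(Y,0)$. This is a measurable function of $(Y,\mathbf X')$. For
every $\beta$,
\[
F(\beta)\ge V(Y\mp\beta_1\mathbf g,\beta_1)\ge
\min_{\beta:\,\beta_1=0}F+\beta_1(\gamma\mp S),\qquad S=\mathbf u^\top\mathbf g .
\]
If $\beta^*=te_1$ and $S\le\gamma$, then $F$ has a minimizer with $\beta_1\le0$.
If $\beta^*=-te_1$ and $S\le-\gamma$, it has one with $\beta_1\ge0$. In both cases
this minimizer is at distance at least $t$ from $\beta^*$.

Given $(Y,\mathbf X')$, we have $\E S=0$ and $\E S^4\le\mathsf k(\E S^2)^2$.
Either $S=0$, or the Cauchy--Schwarz and H\"older inequalities give
\[
\PP(S<0)\ge\frac{(\E|S|)^2}{4\E S^2}\ge\frac{(\E S^2)^2}{4\E S^4}\ge\frac1{4\mathsf k}.
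\]
The event $\{S\le0\}$ is contained in $\{S\le\gamma\}\cup\{S\le-\gamma\}$. So one
of the two signs gives failure with probability at least $1/(8\mathsf k)$. The
adversary applies the mask if it changes at most $o$ labels, and does nothing
otherwise.
\end{proof}

\begin{proposition}\label{pr:sq}
Suppose there is a $(K,\mathsf k)$-regular mask of order $m$ for $t$, with cost at
most $\eps$. Then the conclusion of Theorem~\ref{th:6} holds for these $m$, $t$
and $K$.
\end{proposition}

\begin{proof}
Take $s$ disjoint blocks of $B=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. Draw $v$
by choosing in each block one coordinate and a value $\pm s^{-1/2}$, uniformly and
independently. For any fixed $v'$ of this form, $sv^\top v'$ is a sum of $s$
independent centred variables, bounded by one and of variance $1/B$. Bernstein's
inequality gives $\PP(|v^\top v'|>\varrho)\le2e^{-r}$.

Let $Q_v$ be the law of $(X,y)$ when $\beta^*=tv$ and the mask is applied. Let
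$Q_0$ be the product of its marginals, which does not depend on $v$. Then
\[
\frac{dQ_v}{dQ_0}(x,y)=1+\sum_{k>m}a_k(y)h_k(x^\top v),\qquad
\sum_{k>m}\E a_k(\tilde Y)^2\le K .
\]
Since $\E[h_k(X^\top v)h_l(X^\top v')]=\1\{k=l\}(v^\top v')^k$, the functions
$U_v=dQ_v/dQ_0-1$ satisfy $|\E_{Q_0}[U_vU_{v'}]|\le K|v^\top v'|^{m+1}$.

Fix a query $f$. Let $\mathcal V=\{v:\E_{Q_v}f-\E_{Q_0}f>\tau\}$, and suppose it
has probability $\alpha>0$. Averaging over $v\in\mathcal V$ and applying the
Cauchy--Schwarz inequality, we get
\[
\tau^2\le\E\big[\E_{Q_0}[U_vU_{v'}]\bigm|v,v'\in\mathcal V\big]
\le K\varrho^{m+1}+2Ke^{-r}/\alpha ,
\]
where $v'$ is an independent copy of $v$. Hence $\alpha\le4Ke^{-r}/\tau^2$. The
same bound holds for $-f$.

Now answer every query $f$ by $\E_{Q_0}f$. The queries and the output $\hat\beta$
are then independent of $v$. By the union bound, all the answers are valid for
$Q_v$ with probability at least $3/4$. By symmetry, $v^\top\hat\beta\le0$ with
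probability at least $1/2$, and then $\|\hat\beta-tv\|_2\ge t$. So for some $v$
both events occur with probability at least $1/4$. For this $v$, replace each
invalid answer by the exact one.
\end{proof}

\section{Propositions imply theorems}\label{sec:final}

\paragraph{Proof of Theorem~\ref{th:3}}
Take $\mathsf d=14000$ and $t=b+\mathsf d(1+b)^3r_n$. The assumption gives
$1+t\le2(1+b)$. It also gives $\delta\ge e^{-2n}$, since $\Lambda\ge1\ge\mu$. By
\eqref{eq:slope},
\[
G_\psi(t,\eps)\ge\frac{\mathsf d\mu r_n}{880}>15\mu r_n
\ge\frac{3\lambda W}{2\varkappa}+6\Lambda\sqrt{\frac{\log(2/\delta)}n}.
\]
Theorems~\ref{th:1} and~\ref{th:2} give the result.

\paragraph{Proof of Theorem~\ref{th:4}}
By Proposition~\ref{pr:opt}, $t=\min_\psi b_\psi(\eps_*(t))$, so $\eps_*$ is
injective. The variables $Y_t$ and $Y_{t'}$ can be coupled given $g$ so as to
differ with probability at most $|t-t'|/\pi$. Hence $\eps_*$ is continuous and
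$\eps_*(t)\le t/\pi$. By \eqref{eq:weak}, $\eps_*(t)>\eps$ as soon as
$\eps<\eps_0$ and $t>b_{\sign}(\eps)$. So $\eps_*$ is an increasing bijection onto
$(0,\eps_0)$, and Proposition~\ref{pr:opt} gives the statement on the minimum.

For $\psi=\sign$ we have $\mu=\sqrt{2/\pi}$, and \eqref{eq:explicit} gives the
upper half of the equivalence. For the lower half, fix $\alpha\in(0,1/2)$ and
define $A>0$ by $e^{-A^2/4}=\alpha$. For small $\eps$, define $L$ by
$2\bar\Phi(L)\bar\Phi(A)=\eps$, so that $L\sim\sqrt{2\log(1/\eps)}$. Let
$t=(1-\alpha)\sqrt{2\pi}\,\eps L\le1$.

The event $R=\{|g|>L,\ \zeta\sign(g)>A\}$ has probability $\eps$. Bound the
minimum in \eqref{eq:G} by its second argument on $R$ and by its first argument
elsewhere. For every score, this gives
\[
G_\psi(t,\eps)\le\E[g\psi(Y_t)]-\E[(g\psi(Y_t)+|g|)\1_R]
\le\E[g\psi(Y_t)]-\eps L(1+\psi(A)).
\]
Since $\E[g\mid Y_t]=tY_t/(1+t^2)$, we also have
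\[
\E[g\psi(Y_t)]\le\frac t{1+t^2}\big\{\psi(A)\E|Y_t|+\E[|Y_t|\1\{|Y_t|>A\}]\big\}
\le t\sqrt{2/\pi}\,(\psi(A)+\alpha).
\]
Therefore $G_\psi(t,\eps)\le\eps L\{(1-2\alpha)\psi(A)+2\alpha-1\}\le0$, and
$b_*(\eps)\ge t$. Let $\eps\to0$ and then $\alpha\to0$.

\paragraph{Proof of Theorem~\ref{th:5}}
For (i), use Proposition~\ref{pr:convex} with the mask of
Proposition~\ref{pr:opt}, and Hoeffding's inequality. For (ii), use the mask of
Proposition~\ref{pr:high} with $m=1$ and $\eps/300$ in place of $\eps$. By
Markov's inequality, the probability of failure is at least
$1/144-1/300\ge1/300$.

\paragraph{Proof of Theorem~\ref{th:6}}
Use Proposition~\ref{pr:sq}, with the mask of Proposition~\ref{pr:opt} for (i) and
that of Proposition~\ref{pr:high} for (ii).

\section{The nonconvex estimator}\label{sec:alg}

We prove Theorem~\ref{th:7}. Write $\mathsf L=\log(1/\eps)$. The letter $C$
denotes universal constants. Let $\hat\beta$ be the estimator \eqref{eq:est} with
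the absolute loss, the Slope penalty and $\eta=1$. Let $\beta_0$ keep its $s$
largest entries, and put $\Delta=\beta^*-\beta_0$. This vector is $2s$-sparse, and
$\|\Delta\|_2\le2\|\hat\beta-\beta^*\|_2$. By Theorem~\ref{th:3} and
\eqref{eq:explicit}, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:init}
\|\Delta\|_2\le C\eps\sqrt{\mathsf L},\qquad\text{and so}\quad\|\Delta\|_2^2\le C\eps .
\end{equation}
We estimate $\Delta$ from the bounded variables $z_i=\sin(y_i-X_i^\top\beta_0)$.

Let $N=(C_0s/\eps)^{m+1}$, where the universal constant $C_0\ge1$ is chosen below.
Let $\mathcal Q$ be the set of polynomials $Q=\sum_{1\le|\alpha|\le m}c_\alpha
h_\alpha$ with at most $N$ nonzero coefficients and $\sum c_\alpha^2\le1$. We use
Gaussian hypercontractivity: a polynomial of degree $k$ satisfies
$\|Q\|_{L^q}\le q^{k/2}\|Q\|_{L^2}$ for $q\ge2$. Below, $X$ is a fresh standard
Gaussian vector, and $\PP_X$ and $\E_X$ refer to it alone.

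\begin{lemma}\label{lem:key}
Under the assumptions of Theorem~\ref{th:7}, with probability at least $1-\delta$,
\eqref{eq:init} holds and
\[
\Big|\frac1n\sum_iz_iQ(X_i)-e^{-1/2}\,\E_X[(X^\top\Delta)Q(X)]\Big|\le C\eps R
\]
for all $Q\in\mathcal Q$ and all $R\ge1$ with $\PP_X(|Q(X)|>R)\le\eps^2$. The
constant in this bound does not depend on $C_0$.
\end{lemma}

\begin{proof}
We use two events that do not involve the adversary. Consider first the variables
$\vartheta(\xi_i)h_\alpha(X_i)h_{\alpha'}(X_i)$, with
$\vartheta\in\{1,\sin,\cos\}$ and $|\alpha|,|\alpha'|\le m+1$. Their $L^q$ norms
are at most $(2q)^{m+1}$. By symmetrization and Khintchine's inequality, the
centred empirical means have $L^q$ norms at most $2\sqrt{q/n}\,(2q)^{m+1}$. Take
$q=Cm\log(2p/\delta)$ and apply Markov's inequality to each of these at most
$3(p+1)^{2m+2}$ means. With probability at least $1-\delta/4$, they all deviate
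from their expectations by at most $\eps/N$. On this event,
\begin{equation}\label{eq:gram}
\Big|\frac1n\sum_i\vartheta(\xi_i)P(X_i)P'(X_i)-\E\vartheta(\zeta)\,\E_X[PP']\Big|
\le\eps\|P\|_{L^2}\|P'\|_{L^2}
\end{equation}
for any two polynomials $P,P'$ of degree at most $m+1$, each with at most $N$
Hermite coefficients.

Second, the sets $\{|Q|>R\}$ form a class of VC dimension at most $CNm\log(2p)$.
Indeed, there are at most $(p+1)^{mN}$ supports, and for each support these sets
are unions of two half-spaces in $N$ features. By the uniform deviation bound
$C\sqrt{(\mathrm{VC}+\log(2/\delta))/n}$, with probability at least $1-\delta/4$
all their empirical frequencies are within $\eps^2$ of their probabilities. The
lower bound on $n$ in Theorem~\ref{th:7} suffices for both events.

Work on these events and on \eqref{eq:init}. Put $a_i=X_i^\top\Delta$ and
$Q_i=Q(X_i)$. By \eqref{eq:gram}, $\frac1n\sum_iQ_i^2\le2$ and
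$\frac1n\sum_ia_i^4\le6\|\Delta\|_2^4$. Outside the set $O$ of outliers,
$z_i=\sin(\xi_i+a_i)$. Replacing every $z_i$ by this value changes the sum in the
lemma by at most
\[
\frac2n\sum_{i\in O}|Q_i|\le2\eps R+\frac2n\sum_i|Q_i|\1\{|Q_i|>R\}\le2\eps R+4\eps ,
\]
by the Cauchy--Schwarz inequality. Replacing $\sin(\xi_i+a_i)$ by
$\sin\xi_i+a_i\cos\xi_i$ changes it by at most
$\frac1{2n}\sum_ia_i^2|Q_i|\le2\|\Delta\|_2^2\le C\eps$. Apply \eqref{eq:gram} to
the two remaining terms, with $\E\sin\zeta=0$ and $\E\cos\zeta=e^{-1/2}$.
\end{proof}

The rest of the argument is deterministic and takes place on the event of
Lemma~\ref{lem:key}.

\paragraph{Moment tensors}
Let $H_k(x)$ be the tensor of order $k$ whose entry $(j_1,\dots,j_k)$ is
$\sqrt{\alpha!/k!}\,h_\alpha(x)$, where $\alpha$ records the multiplicities of the
indices. Then $\langle H_k(x),v^{\otimes k}\rangle=h_k(x^\top v)$ for unit vectors
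$v$, and $\E_X\langle H_k(X),U\rangle^2\le\|U\|_F^2$ for every tensor $U$. Put
$T_k=\frac1n\sum_iz_iH_k(X_i)$.

By hypercontractivity with $q=2\mathsf L$, Lemma~\ref{lem:key} applies to every
$Q\in\mathcal Q$ with $R=e(2\mathsf L)^{m/2}$. Use it for
$Q=\langle H_k,U\rangle$, where $\|U\|_F=1$ and $U$ has at most $N$ nonzero
entries. With \eqref{eq:init}, we get
$|\langle T_k,U\rangle|\le C\eps(2\mathsf L)^{m/2}$. So, for any sets $I_k$ of at
most $N$ entries,
\begin{equation}\label{eq:frob}
\sum_{k=1}^m\|(T_k)_{I_k}\|_F^2\le d\eps^2,\qquad d=\lceil Cm(2\mathsf L)^m\rceil .
\end{equation}
Since $m\le\sqrt{\mathsf L}$, we have $d\le C/\eps$. We choose $C_0$ so that
$2sd+1\le C_0s/\eps$.

\paragraph{A bounded polynomial with a large slope}
Let $L=2\sqrt{\mathsf L}$ and $\theta=m/L\le1/2$. Let $f$ be the odd polynomial of
degree $m$ that equals $\sin(m\arcsin(x/L))$ on $[-L,L]$. Up to sign, it is a
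rescaled Chebyshev polynomial. By the Chebyshev differential equation, its
coefficients satisfy $c_1=\theta$ and
$c_{k+2}=-c_k(m^2-k^2)/\{L^2(k+1)(k+2)\}$. Hence $|c_k|\le\theta^k/k!$, and
\[
\E f(g)^2\le\E\sinh^2(\theta g)\le1,\qquad
a:=e^{-1/2}\,\E[gf(g)]\ge e^{-1/2}\theta(2-e^{\theta^2/2})\ge\theta/2 .
\]
Moreover $\PP(|f(g)|>1)\le\PP(|g|>L)\le\eps^2$. For a unit vector $v$, put
$\hat P(v)=\frac1n\sum_iz_if(X_i^\top v)$. If $v$ has at most $2sd$ nonzero
entries, then $x\mapsto f(x^\top v)$ belongs to $\mathcal Q$.
Lemma~\ref{lem:key} with $R=1$ gives
\begin{equation}\label{eq:proj}
|\hat P(v)-a\,v^\top\Delta|\le C\eps .
\end{equation}
Expanding $f$ in the Hermite basis, we also get
\begin{equation}\label{eq:PT}
\hat P(v)^2\le\sum_{k=1}^m\langle T_k,v^{\otimes k}\rangle^2 .
\end{equation}

\paragraph{Step 1: selecting coordinates}
For each $j$ and each $k\le m$, take the $(2s)^{k-1}$ largest squared entries of
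$T_k$ with first index $j$, or all of them if there are fewer. Let $e_j$ be their
sum over $k$, and let $J=\{j:e_j>\eps^2/(2s)\}$. If $J$ had $2sd$ elements or more,
the entries attached to $2sd$ of them would contradict \eqref{eq:frob}. So
$|J|<2sd$.

Suppose $\Delta_{J^c}\ne0$, and let $v=\Delta_{J^c}/\|\Delta_{J^c}\|_2$. Its
support $S$ has at most $2s$ elements. By \eqref{eq:PT},
$\hat P(v)^2\le\sum_{j\in S}e_j\le\eps^2$. Then \eqref{eq:proj} gives
$\|\Delta_{J^c}\|_2\le C\eps/a$.

\paragraph{Step 2: selecting a subspace}
Let $M_k$ be the restriction of $T_k$ to $J^k$, written as a
$|J|\times|J|^{k-1}$ matrix. Let $V\subset\R^J$ be spanned by the eigenvectors of
$\sum_kM_kM_k^\top$ with eigenvalues larger than $\eps^2$. By \eqref{eq:frob} this
matrix has trace at most $d\eps^2$, so $\dim V\le d$.

If $v\in\R^J$ is a unit vector orthogonal to $V$, then \eqref{eq:PT} gives
$\hat P(v)^2\le\sum_k\|M_k^\top v\|_2^2\le\eps^2$. Let $\Delta_V$ be the orthogonal
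projection of $\Delta$ on $V$. Taking $v$ along $\Delta_J-\Delta_V$ in
\eqref{eq:proj}, we obtain $\|\Delta_J-\Delta_V\|_2\le C\eps/a$.

\paragraph{Step 3: fitting in the subspace}
Take a $1/2$-net $\mathcal N$ of the unit sphere of $V$. A grid provides one of
size $e^{O(d\log d)}$. Solve the linear program
\[
\hat\Delta\in\arg\min_{x\in V}\max_{v\in\mathcal N}|a\,v^\top x-\hat P(v)| ,
\]
and output $\tilde\beta=\beta_0+\hat\Delta$. By \eqref{eq:proj}, the objective is
at most $C\eps$ at $\Delta_V$. So $|v^\top(\hat\Delta-\Delta_V)|\le2C\eps/a$ on
$\mathcal N$, and $\|\hat\Delta-\Delta_V\|_2\le4C\eps/a$. Adding the three errors,
\[
\|\tilde\beta-\beta^*\|_2\le\frac{C\eps}a\le\frac{C\eps\sqrt{\mathsf L}}m .
\]
Computing $\beta_0$, the tensors, $J$ and $V$ takes time $\mathrm{poly}(n,p^m)$.
Step 3 costs an extra factor $e^{O(d\log d)}\le\exp\{(C\mathsf L)^{m+1}\}$. This
proves Theorem~\ref{th:7}. \qed

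\end{document}
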